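\documentclass[a4paper,10pt,leqno]{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{assumption}{Assumption (A)}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}

\title{A short proof of local well-posedness for singular Vlasov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Vlasov equation on the torus, with an interaction potential whose Fourier coefficients are $O(|k|^{-\alpha})$ for some $\alpha>0$. Chaub showed that it is locally well-posed for arbitrary data in weighted Sobolev spaces. We give a short proof of this theorem, based on one energy identity with an explicit bounded Fourier multiplier. The proof requires less of the data. It also shows that the solution loses no derivative and that its density gains half a derivative.
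\end{abstract}

\tableofcontents

\section{Introduction and main result}

\subsection{Context and notations}

This note concerns the Cauchy problem
\begin{equation}\label{V}
\left\{
\begin{array}{l}
\partial_t f+v\cdot\nabla_x f+E[f]\cdot\nabla_v f=0,\\[1mm]
E[f]=-\nabla_x U*\rho_f,\qquad \rho_f=\int_{\R^d}f\,dv,\\[1mm]
f(0,x,v)=f^0(x,v),
\end{array}
\right.
\end{equation}
for a real-valued function $f(t,x,v)$, where $x\in\T^d=\R^d/2\pi\Z^d$, $v\in\R^d$ and $d\geq1$. Subtracting a constant background from $\rho_f$ does not change $E[f]$. The potential $U$ is a real distribution on $\T^d$, subject to the following condition.

\begin{assumption}
There are $\alpha>0$ and $C_\alpha>0$ such that $|\widehat U(k)|\leq C_\alpha|k|^{-\alpha}$ for all $k\in\Z^d\setminus\{0\}$.
\end{assumption}

The model case is the attractive or repulsive Riesz interaction $\widehat U(k)=\pm|k|^{-\alpha}$.

We write $\jap{z}=(1+|z|^2)^{1/2}$. For $n\in\mathbb N$ and $\sigma\geq0$, the weighted Sobolev space $\cH^n_\sigma$ is defined by the norm
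\[
\norm{f}_{\cH^n_\sigma}^2=\sum_{|\beta|+|\mu|\leq n}\norm{\jap v^\sigma\partial_x^\beta\partial_v^\mu f}_{L^2_{x,v}}^2 .
\]
By the Leibniz rule, it is equivalent to $\norm{\jap v^\sigma f}_{H^n_{x,v}}$. For functions $p(x)$ and $h(x,v)$ we set
\[
\widehat p(k)=(2\pi)^{-d}\int_{\T^d}p\,e^{-ik\cdot x}dx,\qquad
\widehat h(k,\xi)=(2\pi)^{-d}\int_{\T^d\times\R^d}h\,e^{-ik\cdot x-i\xi\cdot v}dx\,dv,
\]
so that $\norm{h}_{L^2_{x,v}}^2=\sum_k\int|\widehat h|^2d\xi$. We take $\norm{p}_{H^s_x}^2=\sum_k\jap k^{2s}|\widehat p(k)|^2$, and we abbreviate $L^q([0,T],X)$ to $L^q_TX$. Equations are understood in the sense of distributions. We shall prove the following result.

\begin{theorem}\label{main}
Assume (A). Let $m>3+d/2$ be an integer, let $\sigma>d/2$ and let $f^0\in\cH^m_\sigma$. There is a time $T>0$, depending only on $d,m,\sigma,\alpha,C_\alpha$ and $\norm{f^0}_{\cH^m_\sigma}$, such that \eqref{V} has a unique solution $f\in\cC([0,T],\cH^{m-1}_\sigma)$. Moreover,
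\[
f\in L^\infty([0,T],\cH^m_\sigma),\qquad \rho_f\in L^2([0,T],H_x^{m+1/2}).
\]
\end{theorem}

\begin{Rem}
Theorem 1 of Chaub \cite{C} assumes $m>4+d/2+\lfloor d/2\rfloor$ and $\sigma=2r>\max(d,2+d/2)$. It gives existence and uniqueness in the class of $f\in\cC([0,T],\cH^{m-1}_\sigma)$ with $\rho_f\in L^2([0,T],H^m_x)$. It is therefore contained in Theorem \ref{main}.
\end{Rem}

The difficulty depends on the size of $\alpha$. For $\alpha\geq1$, which includes the Vlasov--Poisson case $\alpha=2$, the field is at least as regular as the density and the usual energy method applies. In the whole space, Choi and Jeong \cite{CJ} went down to $\alpha=3/4$ by means of a classical averaging lemma. At the endpoint $\alpha=0$ one finds the Vlasov--Dirac--Benney equation. It is ill-posed in Sobolev spaces for general data \cite{BN,HKN}, and Han-Kwan and Rousset \cite{HKR} proved that it is well-posed under a Penrose stability condition.

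The proof in \cite{C}, which is the only one we know for the whole range $\alpha>0$, adapts the method of \cite{HKR}. The derivatives of order $m$ of a regularized solution are treated as a coupled system. The transport field is straightened by solving a Burgers equation, and a second change of variables reduces its flow to free streaming. The density then satisfies an integral equation, whose kernel is estimated in Fourier variables. Bootstrap and compactness arguments complete the proof. We need none of these steps, and we use no result from \cite{C} or \cite{HKR}.

\subsection{Sketch of the proof}

Let $\cT_E=\partial_t+v\cdot\nabla_x+E\cdot\nabla_v$. When $\cT_Ef=0$ is differentiated $m$ times, the only term that escapes the usual energy estimate is $\partial_x^mE\cdot\nabla_vf$. This term is rough in $x$, but it is smooth in $v$. We therefore introduce the two mutually dual norms
\begin{equation}\label{pm}
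\norm{h}_+^2=\sum_k\int\frac{\jap k}{\jap\xi^3}\,|\widehat h|^2d\xi,\qquad
\norm{h}_-^2=\sum_k\int\frac{\jap\xi^3}{\jap k}\,|\widehat h|^2d\xi,
\end{equation}
which are those of $H^{1/2}_xH^{-3/2}_v$ and $H^{-1/2}_xH^{3/2}_v$. We replace the $L^2$ energy by an equivalent one, for which $\cT_E$ dissipates $\norm{h}_+^2$. This gains half a derivative twice. The density is controlled in $L^2_TH^{m+1/2}_x$, and the bad term has to be measured only in $\norm{\cdot}_-$, which requires only $E\in L^2_TH_x^{m-1/2}$. Passing from the density to the field costs $1-\alpha$ derivatives. Thus $\alpha$ derivatives are left over, and they yield a small factor $T^\alpha$. The Picard iteration then converges.

The multiplier comes from the commutator method of Jabin, Lin and Tadmor \cite{JLT}. They obtained the $L^2_TH^{1/2}_xH^{-3/2}_v$ estimate for free transport from the symbol $\frac{k}{|k|}\cdot\frac{\xi}{\jap\xi}$; see also \cite{AL,Z} for related energy methods. We make two additions. We replace $|k|$ by $(1+|k|^2+|\xi|^2)^{1/2}$, which makes the commutator with $E\cdot\nabla_v$ bounded on $L^2$. We also place the top order term in the dual norm. Recovering a full derivative from a smoothing estimate and its dual is a familiar idea for Schr\"odinger equations, as is the use of a modified energy for this purpose \cite{KPV,D}.

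Section 2 collects elementary inequalities, Section 3 contains the linear estimates, and Section 4 proves Theorem \ref{main}.

\section{Preliminary lemmas}

From now on $m$ and $\sigma$ are as in Theorem \ref{main}. Since (A) remains true when $\alpha$ is decreased, we assume that $0<\alpha\leq1/2$. The letter $C$ and the symbol $\lesssim$ refer to constants depending only on $d,m,\sigma,\alpha,C_\alpha$. We shall use that $(\jap k^{3-m})_{k\in\Z^d}$ is square summable. In particular, by the Cauchy--Schwarz inequality,
\begin{equation}\label{lip}
\norm{E}_{L^\infty_x}+\sum_k|k|\,|\widehat E(k)|\lesssim\norm{E}_{H_x^{m-2}}.
\end{equation}

\subsection{Averages and products}

\begin{lemma}\label{elem}
For functions $u,F$ of $(x,v)$ and functions $p,q$ of $x$, we have
\begin{align}
&\norm{\rho_u}_{L^2_x}\lesssim\norm{u}_{\cH^0_\sigma},\qquad
\norm{\rho_u}_{H^{1/2}_x}\lesssim\norm{\jap v^\sigma u}_+,\label{rho}\\
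&\norm{pF}_-\lesssim\norm{p}_{H_x^{-1/2}}\norm{F}_{H^{m-1}_{x,v}},\label{prodneg}\\
&\norm{pq}_{L^2_x}\lesssim\norm{p}_{H_x^{m-1-j}}\norm{q}_{H_x^{j-1}}\qquad(1\leq j\leq m-1).\label{prodpos}
\end{align}
\end{lemma}

\begin{proof}
Put $h=\jap v^\sigma u$, so that $\rho_u=\int h\jap v^{-\sigma}dv$. As $\sigma>d/2$, the function $\jap v^{-\sigma}$ belongs to $H^2(\R^d)$. Hence $|\widehat{\rho_u}(k)|\lesssim\norm{\jap\xi^{-3/2}\widehat h(k,\cdot)}_{L^2_\xi}$, which gives \eqref{rho}.

For \eqref{prodneg}, write $\widehat{pF}(k,\xi)=\sum_l\widehat p(k-l)\widehat F(l,\xi)$ and use $\jap k^{-1/2}\lesssim\jap{k-l}^{-1/2}\jap l^{1/2}$. The Young and Cauchy--Schwarz inequalities give
\begin{align*}
\norm{pF}_-&\lesssim\norm{p}_{H_x^{-1/2}}\sum_l\jap l^{1/2}\norm{\jap\xi^{3/2}\widehat F(l,\cdot)}_{L^2_\xi}\\
&\lesssim\norm{p}_{H_x^{-1/2}}\norm{\jap l^{m-5/2}\jap\xi^{3/2}\widehat F}_{\ell^2_lL^2_\xi}
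\lesssim\norm{p}_{H_x^{-1/2}}\norm{F}_{H^{m-1}_{x,v}}.
\end{align*}
Finally, \eqref{prodpos} is the usual Sobolev product rule. It follows from the same two inequalities and from $\jap k^{-(m-1-j)}\jap l^{-(j-1)}\leq\jap k^{2-m}+\jap l^{2-m}$.
\end{proof}

\subsection{The multiplier}

\begin{lemma}\label{symbol}
For $k,\xi\in\R^d$, let
\[
a(k,\xi)=2+\frac{k\cdot\xi}{w\,\jap\xi},\qquad w=(1+|k|^2+|\xi|^2)^{1/2}.
\]
Then
\begin{equation}\label{a}
1\leq a\leq3,\qquad |\xi|\,|\nabla_ka|\leq1,\qquad k\cdot\nabla_\xi a\geq\frac{\jap k}{\jap\xi^3}-2.
\end{equation}
\end{lemma}

\begin{proof}
The first bound is clear. The second holds because $\nabla_ka=\frac1w\big(\mathrm{Id}-\frac{k\otimes k}{w^2}\big)\frac{\xi}{\jap\xi}$ has length at most $1/w$. For the third, we compute
\[
k\cdot\nabla_\xi a=\frac{|k|^2\jap\xi^2-(k\cdot\xi)^2}{w\jap\xi^3}-\frac{(k\cdot\xi)^2}{w^3\jap\xi}\geq\frac{|k|^2}{w\jap\xi^3}-1,
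\]
and we note that $|k|^2/w=w-\jap\xi^2/w\geq\jap k-\jap\xi$.
\end{proof}

\section{Estimates of the density and of the field}

The solutions will be measured by the two norms
\[
\cN(u)=\norm{u}_{L^\infty_T\cH^0_\sigma}+\norm{\rho_u}_{L^2_TH_x^{1/2}},\qquad
\cN_m(f)=\sum_{|\beta|+|\mu|\leq m}\cN(\partial_x^\beta\partial_v^\mu f).
\]
Observe that $\norm{f}_{L^\infty_T\cH^m_\sigma}+\norm{\rho_f}_{L^2_TH_x^{m+1/2}}\lesssim\cN_m(f)$.

\subsection{The smoothing estimate}

The next proposition is the main step of the proof.

\begin{prop}\label{key}
Let $T\leq1$, and let $E(t,x)$ be a real vector field with $\norm{E}_{L^2_TH_x^{m-2}}\leq1$. Suppose that $u\in\cC([0,T],\cH^1_\sigma)$ satisfies
\[
\cT_Eu=S+B(t,x)\cdot G(t,x,v),
\]
where $S\in L^1_T\cH^0_\sigma$, $B\in L^2_TL^2_x$ and $G\in L^\infty_T\cH^{m-1}_\sigma$. Then
\begin{equation}\label{keyest}
\cN(u)\lesssim\norm{u(0)}_{\cH^0_\sigma}+\norm{S}_{L^1_T\cH^0_\sigma}+\norm{B}_{L^2_TH_x^{-1/2}}\norm{G}_{L^\infty_T\cH^{m-1}_\sigma}.
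\end{equation}
\end{prop}

\begin{proof}
Suppose first that $u$ is compactly supported in $v$. The function $h=\jap v^\sigma u$ solves
\[
\cT_Eh=F_1+F_2,\qquad F_1=\jap v^\sigma S+\sigma\frac{E\cdot v}{\jap v^2}\,h,\qquad F_2=B\cdot\jap v^\sigma G,
\]
that is,
\[
\partial_t\widehat h=k\cdot\nabla_\xi\widehat h-i\sum_l\xi\cdot\widehat E(k-l)\,\widehat h(l,\xi)+\widehat F_1+\widehat F_2 .
\]
Each term belongs to $L^1_T\ell^2_kL^2_\xi$, which justifies the computation below. Define
\[
Q(t)=\sum_k\int a(k,\xi)\,|\widehat h(t,k,\xi)|^2d\xi,\qquad\text{so that}\quad\norm{h}_{L^2}^2\leq Q\leq3\norm{h}_{L^2}^2 .
\]
Set $z_{kl}=-i\,\xi\cdot\widehat E(k-l)\,\widehat h(l,\xi)\,\overline{\widehat h(k,\xi)}$. Since $E$ is real, $\overline{z_{kl}}=-z_{lk}$. We integrate by parts in $\xi$ in the transport term and symmetrize in $(k,l)$ in the force term. This gives the identity
\begin{equation}\label{identity}
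\begin{split}
Q'+\sum_k\int(k\cdot\nabla_\xi a)\,|\widehat h|^2d\xi
={}&\sum_{k,l}\int\big(a(k,\xi)-a(l,\xi)\big)z_{kl}\,d\xi\\
&+2\operatorname{Re}\sum_k\int a\,(\widehat F_1+\widehat F_2)\,\overline{\widehat h}\,d\xi .
\end{split}
\end{equation}
We now apply the three bounds in \eqref{a}. The sum on the left is at least $\norm{h}_+^2-2\norm{h}_{L^2}^2$. Since $|\xi|\,|a(k,\xi)-a(l,\xi)|\leq|k-l|$, Young's inequality and \eqref{lip} bound the first sum on the right by
\[
\sum_{k,l}\int|k-l|\,|\widehat E(k-l)|\,|\widehat h(l,\xi)|\,|\widehat h(k,\xi)|\,d\xi\lesssim\norm{E}_{H_x^{m-2}}\norm{h}_{L^2}^2 .
\]
The last term of \eqref{identity} is at most
\[
6\norm{F_1}_{L^2}\norm{h}_{L^2}+6\norm{F_2}_-\norm{h}_+\leq6\norm{F_1}_{L^2}\norm{h}_{L^2}+18\norm{F_2}_-^2+\tfrac12\norm{h}_+^2 .
\]
Estimating $F_1$ by \eqref{lip} and $F_2$ by \eqref{prodneg}, we arrive at
\[
Q'+\tfrac12\norm{h}_+^2\leq C\Big(\big(1+\norm{E}_{H_x^{m-2}}\big)Q+\norm{S}_{\cH^0_\sigma}\norm{h}_{L^2}+\norm{B}_{H_x^{-1/2}}^2\norm{G}_{\cH^{m-1}_\sigma}^2\Big).
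\]
As $\int_0^T(1+\norm{E}_{H_x^{m-2}})\,dt\leq2$, Gronwall's lemma yields
\[
\norm{h}_{L^\infty_TL^2}^2+\int_0^T\norm{h}_+^2dt\lesssim\norm{h(0)}_{L^2}^2+\norm{S}_{L^1_T\cH^0_\sigma}\norm{h}_{L^\infty_TL^2}+\norm{B}_{L^2_TH_x^{-1/2}}^2\norm{G}_{L^\infty_T\cH^{m-1}_\sigma}^2 .
\]
We absorb the factor $\norm{h}_{L^\infty_TL^2}$ into the left side, and \eqref{keyest} follows from \eqref{rho}.

For general $u$, take $\chi\in\cC_c^\infty(\R^d)$ equal to $1$ near the origin, and put $\chi_L(v)=\chi(v/L)$ for $L\geq1$. Then
\[
\cT_E(\chi_Lu)=\chi_LS+(E\cdot\nabla_v\chi_L)\,u+B\cdot\chi_LG .
\]
Multiplication by $\chi_L$ is bounded on $\cH^0_\sigma$ and on $\cH^{m-1}_\sigma$ uniformly in $L$, and the middle term is $O(1/L)$ in $L^1_T\cH^0_\sigma$. We apply \eqref{keyest} to $\chi_Lu$, let $L\to\infty$, and use Fatou's lemma on the left side.
\end{proof}

\subsection{Derivatives up to order $m$}

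\begin{prop}\label{high}
There are constants $\delta\in(0,1]$ and $C_1>0$ with the following property. Let $T\leq\delta$, let $E(t,x)$ be a smooth real vector field with $\norm{E}_{L^2_TH_x^{m-1/2}}\leq\delta$, and let $f$ be a smooth solution of $\cT_Ef=0$, compactly supported in $v$. Then
\[
\cN_m(f)\leq C_1\norm{f(0)}_{\cH^m_\sigma}.
\]
\end{prop}

\begin{proof}
For $|\beta|+|\mu|\leq m$, the Leibniz rule gives
\[
\cT_E\,\partial_x^\beta\partial_v^\mu f=-[\partial_v^\mu,v\cdot\nabla_x]\,\partial_x^\beta f-\sum_{0\neq\nu\leq\beta}\binom\beta\nu\,\partial_x^\nu E\cdot\nabla_v\partial_x^{\beta-\nu}\partial_v^\mu f .
\]
The commutator term is a combination, with constant coefficients, of derivatives of $f$ of order at most $m$. In a term with $1\leq|\nu|\leq m-1$, we apply \eqref{prodpos} with $j=|\nu|$ for each fixed $v$, and then integrate in $v$. This bounds its $\cH^0_\sigma$ norm by $C\norm{E}_{H_x^{m-1}}\norm{f}_{\cH^m_\sigma}$. The sum $S$ of all these terms therefore satisfies
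\[
\norm{S}_{L^1_T\cH^0_\sigma}\lesssim\big(T+T^{1/2}\norm{E}_{L^2_TH_x^{m-1}}\big)\norm{f}_{L^\infty_T\cH^m_\sigma}\lesssim\delta\,\cN_m(f).
\]
A term with $|\nu|=m$ occurs only when $\nu=\beta$ and $\mu=0$. It equals $B\cdot G$ with $B=-\partial_x^\beta E$ and $G=\nabla_vf$, and
\[
\norm{B}_{L^2_TH_x^{-1/2}}\norm{G}_{L^\infty_T\cH^{m-1}_\sigma}\lesssim\delta\,\cN_m(f).
\]
Applying Proposition \ref{key} and summing over $\beta$ and $\mu$, we get $\cN_m(f)\leq C\norm{f(0)}_{\cH^m_\sigma}+C\delta\,\cN_m(f)$. Since $\cN_m(f)$ is finite, it suffices to choose $\delta$ with $C\delta\leq1/2$.
\end{proof}

\subsection{The force field}

The positivity of $\alpha$ is used only through the next lemma.

\begin{lemma}\label{field}
We have $\norm{E[u]}_{L^2_TH_x^{-1/2}}\lesssim T^\alpha\cN(u)$ and $\norm{E[f]}_{L^2_TH_x^{m-1/2}}\lesssim T^\alpha\cN_m(f)$.
\end{lemma}

\begin{proof}
By (A), H\"older's inequality in $(t,k)$ and \eqref{rho},
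\[
\norm{E[u]}_{L^2_TH_x^{-1/2}}\lesssim\norm{\rho_u}_{L^2_TH_x^{1/2-\alpha}}
\leq\norm{\rho_u}_{L^2_TL^2_x}^{2\alpha}\norm{\rho_u}_{L^2_TH_x^{1/2}}^{1-2\alpha}
\lesssim\big(T^{1/2}\cN(u)\big)^{2\alpha}\cN(u)^{1-2\alpha}.
\]
The second bound follows by taking $u=\partial_x^\beta f$ for all $|\beta|\leq m$.
\end{proof}

\section{Proof of Theorem \ref{main}}

By (A) and \eqref{rho}, the linear map $u\mapsto E[u]$ is bounded from $\cH^{m-1}_\sigma$ to $H^{m-2}_x$. We use this in both parts of the proof.

\subsection{Uniqueness}

\begin{prop}\label{unique}
Let $f,\tilde f\in\cC([0,T],\cH^{m-1}_\sigma)$ be solutions of \eqref{V} with the same initial datum. If $f\in L^\infty_T\cH^m_\sigma$, then $\tilde f=f$.
\end{prop}

\begin{proof}
The difference $u=\tilde f-f$ satisfies $u(0)=0$ and
\[
\cT_{E[\tilde f]}\,u=-E[u]\cdot\nabla_vf .
\]
Let $\tau\leq\min(1,T)$ be such that $\tau^{1/2}\norm{E[\tilde f]}_{L^\infty_TH_x^{m-2}}\leq1$. Proposition \ref{key} and Lemma \ref{field}, applied on $[0,\tau]$, give
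\[
\cN(u)\leq C\tau^\alpha\norm{f}_{L^\infty_T\cH^m_\sigma}\,\cN(u).
\]
Here $\cN(u)$ is finite because $u\in\cC([0,T],\cH^1_\sigma)$. Hence $u=0$ on $[0,\tau]$ if $\tau$ is small enough. The conditions on $\tau$ involve only norms on $[0,T]$, so finitely many repetitions of the argument cover $[0,T]$.
\end{proof}

\subsection{Existence}

Choose real functions $g_n\in\cC_c^\infty(\T^d\times\R^d)$ with $\norm{g_n-f^0}_{\cH^m_\sigma}\leq2^{-n}$. Set $f_0=0$, and for $n\geq1$ let $f_n$ solve the linear problem
\begin{equation}\label{iter}
\cT_{E[f_{n-1}]}\,f_n=0,\qquad f_n(0)=g_n .
\end{equation}
By induction and the method of characteristics, each $f_n$ is real, smooth and compactly supported in $v$ on bounded time intervals, and each $E[f_n]$ is real and smooth. Put $R=C_1(1+\norm{f^0}_{\cH^m_\sigma})$. We fix $T\in(0,\delta]$ such that $T^\alpha R$ is smaller than a constant, to be determined by the next two steps.

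\medskip
\emph{Uniform bound.} Suppose that $\cN_m(f_{n-1})\leq R$, which is true for $n=1$. By Lemma \ref{field},
\[
\norm{E[f_{n-1}]}_{L^2_TH_x^{m-1/2}}\leq CT^\alpha R\leq\delta .
\]
Proposition \ref{high} then gives $\cN_m(f_n)\leq C_1\norm{g_n}_{\cH^m_\sigma}\leq R$. Both bounds therefore hold for all $n\geq1$.

\medskip
\emph{Convergence.} The differences $u_n=f_{n+1}-f_n$ satisfy, for $n\geq1$,
\[
\cT_{E[f_n]}\,u_n=-E[u_{n-1}]\cdot\nabla_vf_n,\qquad u_n(0)=g_{n+1}-g_n .
\]
By Proposition \ref{key} and Lemma \ref{field},
\[
\cN(u_n)\leq C2^{-n}+CT^\alpha R\,\cN(u_{n-1})\leq C2^{-n}+\tfrac12\,\cN(u_{n-1}).
\]
Thus $\sum_n\cN(u_n)<\infty$, and $f_n$ converges to some $f$ in $\cC([0,T],\cH^0_\sigma)$.

\medskip
\emph{Passage to the limit.} By weak lower semicontinuity, $\cN_m(f)\leq R$. Hence $f\in L^\infty_T\cH^m_\sigma$ and $\rho_f\in L^2_TH_x^{m+1/2}$. The interpolation inequality $\norm{u}_{\cH^{m-1}_\sigma}\lesssim\norm{u}_{\cH^0_\sigma}^{1/m}\norm{u}_{\cH^m_\sigma}^{1-1/m}$ shows that $f_n\to f$ in $\cC([0,T],\cH^{m-1}_\sigma)$. Consequently $E[f_n]\to E[f]$ in $\cC([0,T],H_x^{m-2})$, and so uniformly by \eqref{lip}. Letting $n\to\infty$ in \eqref{iter}, we find that $f$ solves \eqref{V}. By Proposition \ref{unique}, it is the only solution in $\cC([0,T],\cH^{m-1}_\sigma)$. This proves Theorem \ref{main}.\qed

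\end{document}
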